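\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Optimal rates for quasimorphisms]{Berry--Esseen bounds and strong approximation for quasimorphisms along random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the central limit theorem for quasimorphisms along random walks holds with the same error bound as for sums of independent variables, up to one term proportional to the defect. In particular, a third moment gives the optimal rate $n^{-1/2}$. We also show that a moment of order $p>2$ gives an almost sure approximation by Brownian motion with the optimal error $o(n^{1/p})$. The group and the measure are arbitrary, and no regularity of the quasimorphism is needed beyond measurability. The main step is a summability theorem for the dyadic components of a bounded defect.
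\end{abstract}
\maketitle

\section{Introduction}

\subsection{Preliminaries}
By a \emph{measured group} $(G,\mu)$ we mean a group $G$ with a probability measure $\mu$ on some $\sigma$-algebra of subsets of $G$. A \emph{quasimorphism} is a function $\phi:G\to\R$ with finite \emph{defect}
\[
D:=\sup_{g,h}|\phi(gh)-\phi(g)-\phi(h)|.
\]
We call $\phi$ \emph{measurable} if $(g_1,\dots,g_n)\mapsto\phi(g_1\cdots g_n)$ is $\mu^{\otimes n}$-measurable for every $n$. For instance, this holds if $G$ is a second countable topological group and $\mu$ and $\phi$ are Borel.

Let $(\omega_i)_{i\in\mathbb Z}$ be independent with law $\mu$, and let $z_n=\omega_0\cdots\omega_{n-1}$ be the associated random walk. For $\mu$-integrable $\phi$ we put
\[
\ell:=\lim_n\frac1n\,\E\,\phi(z_n),\qquad \xi:=\phi-\ell .
\]
As in \cite{BH}, we call $\phi$ \emph{$\mu$-tame} if $\sup_n\|\phi(z_n)-n\ell\|_\infty<\infty$. The standard normal distribution function is denoted by $\Phi$. Unless stated otherwise, $c$ and $C$ are positive absolute constants which may change from line to line.

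\subsection{Statement of the main results}
Bj\"orklund and Hartnick \cite{BH} proved the central limit theorem and the law of the iterated logarithm for square-integrable quasimorphisms. They assumed either that $\mu$ is spread out on a locally compact second countable group, or the continuum hypothesis. Our first result contains theirs and adds a sharp error term.

\begin{theorem}\label{BE}
Let $\phi$ be a measurable, square-integrable quasimorphism on a measured group $(G,\mu)$. The limit $\sigma^2=\lim_n\Var(\phi(z_n))/n$ exists, and it is positive if and only if $\phi$ is not $\mu$-tame. In that case, for every $n\ge1$,
\begin{equation}\label{BEbound}
\begin{split}
\sup_{x\in\R}\Big|\bP\Big(\frac{\phi(z_n)-n\ell}{\sigma\sqrt n}&\le x\Big)-\Phi(x)\Big|\\
&\le C\Big(\frac1{\sigma^2}\int_G\xi^2\min\Big(1,\frac{|\xi|}{\sigma\sqrt n}\Big)d\mu+\frac{D}{\sigma\sqrt n}\Big),
\end{split}
\end{equation}
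where $C$ is an absolute constant. Moreover, almost surely
\[
\varlimsup_n\frac{\phi(z_n)-n\ell}{\sqrt{2n\log\log n}}=\sigma .
\]
\end{theorem}

The right-hand side of \eqref{BEbound} always tends to zero. It is $O(n^{-\delta/2})$ if $\phi\in L^{2+\delta}(\mu)$ with $0<\delta\le1$, and it is at most
\[
\frac{C}{\sqrt n}\Big(\frac{1}{\sigma^3}\int_G|\xi|^3\,d\mu+\frac D\sigma\Big).
\]
For $D=0$ this is the classical Berry--Esseen inequality. The order $n^{-1/2}$ is optimal in every non-tame class of quasimorphisms modulo bounded functions. Indeed, $\lfloor\phi\rfloor$ lies in the class of $\phi$, and its normalized distribution function is constant on intervals of length $1/(\sigma\sqrt n)$.

Our second result sharpens the law of the iterated logarithm.

\begin{theorem}\label{KMT}
Let $\phi$ and $\sigma>0$ be as in Theorem \ref{BE}.
\begin{itemize}
\item[(i)] Let $p>2$. Then $\phi\in L^p(\mu)$ if and only if, on an extension of the probability space, there is a standard Brownian motion $W$ with
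\[
\phi(z_n)=n\ell+\sigma W(n)+o(n^{1/p})\quad\text{almost surely.}
\]
\item[(ii)] If $\int_G e^{a|\phi|}\,d\mu<\infty$ for some $a>0$, then the error can be made $O((\log n)^{10})$.
\end{itemize}
\end{theorem}

For homomorphisms, (i) is the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT,Maj}. In the situation of (ii) they obtain the error $O(\log n)$, which we do not reach.

\subsection{General strategy}
Up to an error of at most $5D$, we expand $\phi(z_n)-n\ell$ as an orthogonal sum
\[
\sum_{0\le a\le b<n}U_{a,b},
\]
where the family $(U_{a,b})$ is stationary and $U_{a,b}$ depends only on $\omega_a,\dots,\omega_b$ (Proposition \ref{expansion}). The cost of cutting a bi-infinite trajectory at time $k$ is then the bounded random variable
\begin{equation}\label{Gamma}
\Gamma_k=\sum_{j\ge0}\Gamma_k^j,\qquad
\Gamma_k^j:=\sum_{\substack{a<k\le b\\ 2^j\le b-a<2^{j+1}}}U_{a,b}.
\end{equation}
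We estimate the characteristic function of $\phi(z_n)$ by repeatedly cutting the trajectory in half. The third order error of this procedure is governed by the sum of the numbers $\eps_j:=\|\Gamma_0^j\|_2$. An induction on $n$ then yields Theorem \ref{BE}.

For Theorem \ref{KMT} we deform the Haar coefficients of the path $k\mapsto\phi(z_k)-k\ell$ continuously into independent Gaussian variables, starting with the finest scales. Theorem \ref{BE} bounds the speed of this deformation.

\subsection{Summability of the defect}
Orthogonality only gives $\sum_j\eps_j^2\le CD^2$, which would leave a logarithmic loss in our estimates. This loss is removed by the following result.

\begin{theorem}\label{sum}
Every measurable, square-integrable quasimorphism satisfies $\sum_{j\ge0}\eps_j\le CD$.
\end{theorem}

Here it matters that the defect is bounded, and exponential tails would not suffice. For example, take independent uniform signs $\omega_i$, and let $U_{a,a}=\omega_a$ and $U_{a,a+r}=\omega_a\omega_{a+r}/(r\log(1+r))$ for $r\ge1$. The defects are quadratic forms in the signs with bounded variance, so they have uniformly exponential tails. However, $\eps_j$ is of order $1/j$, and the third moment of $\sum_{0\le a\le b<n}U_{a,b}$ is at least $cn\log\log n$ for large $n$.

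\subsection{Connection to existing work}
Central limit theorems for special classes of quasimorphisms go back to Calegari--Fujiwara \cite{CF} and Horsham--Sharp \cite{HS}. After \cite{BH}, Mathieu and Sisto \cite{MS} proved a central limit theorem for defective adapted cocycles over arbitrary product spaces. Dawid \cite{Daw} extended the results of \cite{BH} to Lipschitz quasimorphisms on metric groups. We therefore claim no novelty for the qualitative parts of Theorem \ref{BE}. Carrasco and Rodr\'iguez Hertz \cite{CRH} proved central limit theorems and invariance principles, without rates, for arbitrary quasimorphisms with respect to Markov measures. They point out that their method gives no Berry--Esseen bound. Upper bounds in the local regime are due to Malyutin \cite{Mal}, and large deviations are treated by Corso \cite{Cor}.

For functions of Bernoulli shifts, optimal rates are known under decay hypotheses on dependence coefficients. See Jirak \cite{Jir16,Jir23,Jir26} for Berry--Esseen bounds (the last paper also discusses an obstruction coming from third cumulants) and Berkes--Liu--Wu \cite{BLW} for strong approximation. Cuny, Dedecker and Merlev\`ede \cite{CDM} obtain both optimal rates for products of positive matrices, where the dependence decays exponentially. We assume no decay. To our knowledge, \eqref{BEbound} and Theorems \ref{KMT} and \ref{sum} are new even for general quasimorphisms along the simple random walk on a free group.

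Several ideas are borrowed. Our expansion combines the Hoeffding decomposition \cite{Hoe} with a version of the biharmonic representative of \cite{BM,BH}. Theorem \ref{sum} resembles Fernique's necessary condition for the boundedness of stationary Gaussian processes \cite{Fer}, and its proof adapts an argument of Dekking and Host \cite{DH} for branching random walks. Dyadic cutting is used in \cite{MS}, and induction on the Kolmogorov distance is a classical device \cite{Bol}. The use of Haar coefficients comes from \cite{KMT}. Bounding a coupling by the speed of an Ornstein--Uhlenbeck interpolation is the method of \cite{OV,LNP}; see \cite{Cha,LA} for related approaches to strong couplings.

\subsection{Outline of the paper}
Section \ref{s:exp} constructs the expansion and proves the qualitative parts of Theorem \ref{BE}. Theorem \ref{sum} is proved in Section \ref{s:sum}, the bound \eqref{BEbound} in Section \ref{s:BE}, and Theorem \ref{KMT} in Section \ref{s:KMT}. The appendix states the results (A1)--(A5) which we quote from the literature.

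\section{Biharmonic representatives and their expansions}\label{s:exp}

From now on $\phi$ is measurable and square-integrable, and relations between random variables hold almost surely. For integers $a<c$ let $\cB_a^c$ be the $\sigma$-algebra generated by $\omega_a,\dots,\omega_{c-1}$, and put
\[
X(a,c)=\phi(\omega_a\cdots\omega_{c-1})-(c-a)\ell,\qquad X(a,a)=0,\qquad X_n=X(0,n).
\]
Then $|X(a,c)-X(a,k)-X(k,c)|\le D$ for $a\le k\le c$. Fekete's lemma, applied to the subadditive sequences $D\pm\E X_n$, gives $|\E X_n|\le D$.

For $a\le b$ let $\cH_{a,b}$ be the space of square-integrable functions of $\omega_a,\dots,\omega_b$ whose integral over the variable $\omega_a$ vanishes and whose integral over the variable $\omega_b$ vanishes. These spaces are mutually orthogonal. The centered functions in $L^2(\cB_i^j)$ form the direct sum of the $\cH_{a,b}$ with $i\le a\le b<j$. This is the Hoeffding decomposition, with its terms grouped by their first and last variable. We call a family of random variables \emph{stationary} if translating its indices corresponds to shifting $(\omega_i)$.

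\begin{proposition}\label{expansion}
There is a stationary family $U_{a,b}\in\cH_{a,b}$ such that the sums $Y(i,j):=\sum_{i\le a\le b<j}U_{a,b}$ satisfy $|Y(i,j)-X(i,j)|\le5D$ for all $i\le j$.
\end{proposition}

\begin{proof}
If $-a\le i<j\le c$, then $X(-a,c)$ differs from $X(-a,i)+X(i,j)+X(j,c)$ by at most $2D$. By independence,
\begin{equation}\label{fiveD}
\big|\E[X(-a,c)-\E X(-a,c)\mid\cB_i^j]-X(i,j)\big|\le5D .
\end{equation}
Let $F_N$ be the average of $X(-a,c)-\E X(-a,c)$ over $N\le a,c<2N$. By a diagonal argument there is a subsequence along which $\E[F_N\mid\cB_i^j]$ converges weakly in $L^2$ for all $i<j$. Call the limit $Y(i,j)$. It is centered and lies within $5D$ of $X(i,j)$. Moreover,
\[
\E[Y(i',j')\mid\cB_i^j]=Y(i,j)\qquad(i'\le i<j\le j').
\]
A shift changes only $O(N)$ of the $N^2$ terms of $F_N$, so \eqref{fiveD} shows that the family $Y(i,j)$ is stationary. Let $U_{a,b}$ be the projection of $Y(a,b+1)$ onto $\cH_{a,b}$. By the last display it is also the projection of $Y(i,j)$ whenever $i\le a\le b<j$, which proves the proposition.
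\end{proof}

We write $Y_n=Y(0,n)$, $u_r=\|U_{0,r}\|_2$ and $K=16D$. The sequence $(Y_n)$ is a martingale, and for $i\le k\le j$ we have
\begin{equation}\label{Ydefect}
\Big|\sum_{i\le a<k\le b<j}U_{a,b}\Big|=|Y(i,j)-Y(i,k)-Y(k,j)|\le K .
\end{equation}
Hence the series in \eqref{Gamma} converges in $L^2$, and
\[
|\Gamma_k|\le K,\qquad \eps_j^2=\sum_{2^j\le r<2^{j+1}}ru_r^2,\qquad\sum_j\eps_j^2\le K^2 .
\]
Put $\sigma^2=\sum_{r\ge0}u_r^2$. Since $\E Y_n^2=\sum_r(n-r)^+u_r^2$, we obtain
\begin{equation}\label{var}
n\sigma^2-K^2\le\E Y_n^2\le n\sigma^2,\qquad \big|\sqrt{\Var X_n}-\sigma\sqrt n\big|\le21D .
\end{equation}
Thus $\sigma^2=\lim_n\Var(X_n)/n$, and this limit vanishes if $\phi$ is $\mu$-tame. Conversely, if $\sigma=0$, then $Y_n=0$ and so $\phi$ is $\mu$-tame.

The variables $d_b=\sum_{a\le b}U_{a,b}$ form a stationary ergodic sequence of martingale differences of variance $\sigma^2$. Letting $i\to-\infty$ in \eqref{Ydefect} gives $|d_0+\dots+d_{n-1}-Y_n|\le K$. As in \cite{BH}, the law of the iterated logarithm now follows from Stout's theorem (A1). Of Theorem \ref{BE}, only \eqref{BEbound} remains to be proved.

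\section{Maxima of the defect and the proof of the summability theorem}\label{s:sum}

We study the oscillations
\[
O_h=\max_{0\le k\le2^h}\Gamma_k-\min_{0\le k\le2^h}\Gamma_k,\qquad m_h=\E O_h,\qquad V_h=O_h-m_h .
\]
They increase with $h$ and lie in $[0,2K]$. We shall show that their fluctuations $V_h$ are summable, and that each scale $j$ forces them to grow by about $\eps_j$.

Put $\Gamma_k^{<i}=\sum_{j<i}\Gamma_k^j$. This variable depends only on the $\omega_l$ with $|l-k|<2^i$. We also put
\[
E_J=\sum_{j\le J}\eps_j,\qquad\theta_i=\sum_{j\ge i}2^{(i-j)/2}\eps_j .
\]
Since $\eps_j\le K$, we have for all $s\ge1$
\begin{equation}\label{theta}
\sum_{i\le J+s}\theta_i\le C(E_J+sK).
\end{equation}
Our first observation is that the large scales vary slowly.

\begin{lemma}\label{slow}
For $h,i\ge0$ we have $\Gamma_k=\Gamma_k^{<i}+(\Gamma_0-\Gamma_0^{<i})+R_k$, where
\[
\Big\|\max_{0\le k\le2^h}|R_k|\Big\|_2\le5\cdot2^{(h-i)/2}\theta_i .
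\]
\end{lemma}

\begin{proof}
With all sums restricted to $2^j\le b-a<2^{j+1}$, we have
\[
\Gamma_k^j-\Gamma_0^j=\sum_{0\le a<k}\Big(\sum_bU_{a,b}\Big)-\sum_{0\le b<k}\Big(\sum_aU_{a,b}\Big).
\]
Each bracket has variance at most $2^{-j}\eps_j^2$. The brackets in the second sum are martingale differences, and so are those in the first sum when read in decreasing order of $a$. By Doob's inequality, the maximum of $|\Gamma_k^j-\Gamma_0^j|$ over $0\le k\le2^h$ has $L^2$-norm at most $(3+2)2^{(h-j)/2}\eps_j$. Now sum over $j\ge i$.
\end{proof}

\begin{lemma}\label{fluct}
For $s\ge1$ and $J\ge0$ we have $\sum_{h\le J}\|V_h\|_2\le C(sK+2^{-s/2}E_J)$.
\end{lemma}

\begin{proof}
Fix $h$, and put
\[
h'=h+s+3,\qquad\delta_h=10\cdot2^{-s/2}\theta_{h+s},\qquad q_h=m_{h'}-m_h+2\delta_h .
\]
Let $A$ be the oscillation of $\Gamma_k^{<h+s}$ over $0\le k\le2^h$, minus its mean. Let $B$ be the shift of $A$ by $2^{h+s+2}$. Then $A$ and $B$ are independent, and $\|V_h-A\|_2\le\delta_h$ by Lemma \ref{slow}. Since $O_{h'}$ dominates both $O_h$ and its shift by $2^{h+s+2}$, we have
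\begin{equation}\label{DH}
\max(A,B)\le V_{h'}+Q,\qquad\text{where } Q\ge0\text{ and }\|Q\|_2\le q_h .
\end{equation}
By Jensen's inequality, $\E A^-=\E A^+\le\E\max(A,B)\le q_h$.

For the negative parts, \eqref{DH} gives $V_{h'}^-\le\min(A^-,B^-)+Q\le\sqrt{A^-B^-}+Q$. By independence,
\begin{equation}\label{neg}
\|V_{h'}^-\|_2\le2q_h .
\end{equation}
For the positive parts we use the inequality $x^2+y^2\le\max(x,y)^2+xy$ for $x,y\ge0$. It gives
\[
\sqrt2\,\|A^+\|_2\le\|\max(A^+,B^+)\|_2+\E A^+\le\|V_{h'}^+\|_2+2q_h,
\]
and therefore
\begin{equation}\label{pos}
\sqrt2\,\|V_h^+\|_2\le\|V_{h'}^+\|_2+3q_h .
\end{equation}
By telescoping and \eqref{theta}, $\sum_{h\le J}q_h\le C(sK+2^{-s/2}E_J)$. We now sum \eqref{neg} and \eqref{pos} over $h\le J$. As $|V_h|\le2K$, replacing $V_{h'}$ by $V_h$ in these sums costs at most $2K(s+3)$. Since $\sqrt2>1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sum}]
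Let $j\ge s\ge2$. Put $M=\max_{0\le k\le2^{j-s}}\Gamma_k$, and let $M'$ be its shift by $2^{j+2}$. By Lemma \ref{slow},
\[
M=\max_{0\le k\le2^{j-s}}\Gamma_k^{<j-2}+(\Gamma_0-\Gamma_0^{<j-2})+R,\qquad\|R\|_2\le10\cdot2^{-s/2}\theta_{j-2}.
\]
Let $\Pi$ be the orthogonal projection onto the sum of the $\cH_{a,b}$ with $2^j\le b-a<2^{j+1}$. The first term on the right depends on a set of increments of diameter less than $2^j$, so $\Pi$ annihilates it. Thus $\Pi M=\Gamma_0^j+\Pi R$, and the shifted identity holds for $M'$. The variables $\Gamma_0^j$ and $\Gamma^j_{2^{j+2}}$ are orthogonal, so
\[
\eps_j\le\|M-M'\|_2+20\cdot2^{-s/2}\theta_{j-2}.
\]
Let $M^*=\max_{0\le k\le2^{j+3}}\Gamma_k$. Then $0\le M^*-M\le O_{j+3}-O_{j-s}$. The same holds for $M'$, with $O_{j-s}$ replaced by its shift. Hence
\[
\|M-M'\|_2\le2\big(m_{j+3}-m_{j-s}+\|V_{j+3}\|_2+\|V_{j-s}\|_2\big).
\]
We sum over $s\le j\le J$, using Lemma \ref{fluct} and \eqref{theta}, and we bound $\eps_j$ by $K$ for $j<s$. This gives
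\[
E_J\le C(sK+2^{-s/2}E_J),
\]
with $C$ independent of $s$ and $J$. Choose $s$ with $C2^{-s/2}\le1/2$ and let $J\to\infty$.
\end{proof}

\section{Characteristic functions and the proof of the Berry--Esseen bound}\label{s:BE}

In this section we rescale $\phi$ so that $\sigma=1$. We put $\eta=Y_1$, $v_n=\E Y_n^2\le n$, $f_n(t)=\E e^{itY_n}$ and
\[
\lambda(t)=\E\big[\eta^2\min(1,|t\eta|)\big]+K|t| .
\]
For $t>0$ the function $\lambda(t)$ is non-decreasing and $\lambda(t)/t$ is non-increasing. We have $\lambda(1)\ge1/4$. Indeed, if $K<1/2$, then $\E\eta^2\ge3/4$ by \eqref{var}, while $\eta^2\le1/4+2\eta^2\min(1,|\eta|)$. Consequently,
\begin{equation}\label{lambda}
\lambda(t)\ge\tfrac14\min(1,|t|).
\end{equation}

\begin{lemma}\label{low}
For all $n\ge1$ and $t\in\R$ we have $e_n(t):=|f_n(t)-e^{-v_nt^2/2}|\le Cnt^2\lambda(t)$.
\end{lemma}

\begin{proof}
\emph{Short walks.} Suppose that $n\le\max(1,K^2)$ and $t\ne0$. By Taylor's formula,
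\[
e_n(t)\le t^2\,\E\big[Y_n^2\min(1,|tY_n|)\big]+nt^2\min(1,\sqrt n|t|).
\]
For $n=1$ the claim follows from \eqref{lambda}. For $n\le K^2$ the last term is at most $nt^2\lambda(t)$, and it remains to bound the expectation.

Let $x\ge K$, and let $\kappa$ be the first $k$ with $|Y_k|>x$. On the event $\kappa=k\le n$, \eqref{Ydefect} gives $|Y_n|\le3x+|Y(k-1,k)|+|Y(k,n)|$. This event is independent of $Y(k,n)$, and $\bP(\kappa\le n)\le n/x^2$ by Doob's inequality. Hence
\[
\E\big[Y_n^2\one_{|Y_n|>8x}\big]\le4\,\E\big[((|Y_n|-4x)^+)^2\big]\le8n\,\E\big[\eta^2\one_{|\eta|>x}\big]+8n^2/x^2 .
\]
For $x<K$ we bound the left-hand side by $n$. Integrating, we find
\begin{align*}
\E\big[Y_n^2\min(1,|tY_n|)\big]&=8|t|\int_0^{1/(8|t|)}\E\big[Y_n^2\one_{|Y_n|>8x}\big]dx\\
&\le Cn\lambda(t)+C|t|n^2/K\le Cn\lambda(t).
\end{align*}

\emph{One cut.} Suppose that $n>\max(1,K^2)$ and $0<k<n$. Write $Y_n=A+B+\Delta$ with $A=Y(0,k)$ and $B=Y(k,n)$. Then $|\Delta|\le K\le\sqrt n$ and $v_n=v_k+v_{n-k}+\E\Delta^2$. Taylor's formula gives
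\begin{align*}
f_n(t)-f_k(t)f_{n-k}(t)&=it\,\E[\Delta e^{itA}e^{itB}]-\tfrac12t^2\E\Delta^2+O(|t|^3K^2\sqrt n),\\
e^{-v_nt^2/2}-e^{-(v_k+v_{n-k})t^2/2}&=-\tfrac12t^2\E\Delta^2+O(|t|^3K^2\sqrt n),
\end{align*}
where the second line uses $1-e^{-nt^2/2}\le\sqrt n|t|$.

Write $\Delta=\sum_{2^j<n}\Delta^j$, where $\Delta^j$ consists of those terms of $\Gamma_k^j$ with $a\ge0$ and $b<n$. Then $\|\Delta^j\|_2\le\eps_j$. Put
\[
A_j=Y(0,\max(0,k-2^{j+1})),\qquad B_j=Y(\min(n,k+2^{j+1}),n).
\]
By orthogonality, $\|A-A_j\|_2^2$ and $\|B-B_j\|_2^2$ are at most $2^{j+1}$. If $U_{a,b}$ occurs in $\Delta^j$, then $A_j$, $B$ and $B_j$ do not depend on $\omega_a$, while $A$ and $B_j$ do not depend on $\omega_b$. Integrating over these variables, we see that
\[
\E[\Delta^je^{itA}e^{itB}]=\E\big[\Delta^j(e^{itA}-e^{itA_j})(e^{itB}-e^{itB_j})\big].
\]
The two differences are independent. By the Cauchy--Schwarz inequality the modulus of this expression is therefore at most $2^{j+1}t^2\eps_j$. We conclude that
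\begin{equation}\label{cut}
e_n(t)\le e_k(t)+e_{n-k}(t)+C|t|^3\Big(\sum_{2^j<n}2^j\eps_j+K^2\sqrt n\Big).
\end{equation}

\emph{Iteration.} Bisect $[0,n)$ repeatedly, as evenly as possible, until all pieces have length at most $\max(1,K^2)$. By the first step, the final pieces contribute at most $Cnt^2\lambda(t)$ in total. Put $x_d=n2^{-d}$. At depth $d$ at most $n/x_d$ intervals are cut, and each has length less than $2x_d$. The errors in \eqref{cut} thus add up to at most
\[
Cn|t|^3\Big(\sum_j\eps_j\sum_{d:\,2x_d>2^j}\frac{2^j}{x_d}+\sum_{d:\,2x_d>K^2}\frac{K^2}{\sqrt{x_d}}\Big)\le Cn|t|^3\Big(\sum_j\eps_j+K\Big).
\]
By Theorem \ref{sum} this is at most $CnK|t|^3\le Cnt^2\lambda(t)$.
\end{proof}

Next put $g_n(t)=e^{-nt^2/2}$, $r_n=f_n-g_n$ and $w_n=\sqrt n\,\lambda(1/\sqrt n)$. The sequence $(w_n)$ is non-decreasing, and $w_n\ge\max(K,1/4)$.

\begin{lemma}\label{all}
For all $n\ge1$ and $t\in\R$ we have $|r_n(t)|\le Cw_n|t|$.
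\end{lemma}

\begin{proof}
Lemma \ref{low} and \eqref{var} give
\begin{equation}\label{rn}
|r_n(t)|\le Cnt^2\lambda(t)+K|t|,
\end{equation}
which proves the claim for $nt^2\le1$. For $nt^2\ge1$ we have $\lambda(t)\le w_n|t|$, so it suffices to show that $|r_n(t)|\le C\lambda(t)$ for all $n$ and $t$.

Fix $t$. By \eqref{rn} there is an absolute constant $C_1\ge2$ such that $|r_n(t)|\le b:=C_1\lambda(t)$ whenever $nt^2\le16$. If $b\ge1/4$, then $|r_n(t)|\le2\le8b$ for all $n$. If $b<1/4$, then $|t|<1$ by \eqref{lambda}, and we prove $|r_n(t)|\le b$ by induction on $n$. Let $nt^2>16$ and $k=\lfloor n/2\rfloor$. Then $k,n-k\ge n/3$, so $g_k(t),g_{n-k}(t)\le1/8$. By \eqref{Ydefect},
\[
|r_n(t)|\le|(f_kf_{n-k}-g_kg_{n-k})(t)|+K|t|\le b^2+b/4+\lambda(t)\le b.\qedhere
\]
\end{proof}

This bound does not decay in $t$. We compensate by controlling $r_n$ in $L^2$ through the Kolmogorov distance itself.

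\begin{proof}[Proof of Theorem \ref{BE}]
Let $\delta_n=\sup_x|\bP(Y_n\le x)-\Phi(x/\sqrt n)|$, and let $T>0$. The law of $Y_m$ gives mass at most $2\delta_m+1/(T\sqrt m)$ to every interval of length $1/T$. If $Y_m'$ is an independent copy of $Y_m$, it follows that
\[
\int_\R|f_m(t)|^2e^{-t^2/(2T^2)}dt=\sqrt{2\pi}\,T\,\E e^{-T^2(Y_m-Y_m')^2/2}\le C(T\delta_m+m^{-1/2}).
\]
Consequently,
\begin{equation}\label{L2}
\int_{-T}^T|r_m(t)|^2dt\le C(T\delta_m+m^{-1/2}).
\end{equation}

For $n\ge3$ write $n=n_1+n_2+n_3$ with all $n_i\ge n/5$. Then $Y_n$ lies within $2K$ of a variable with characteristic function $f_{n_1}f_{n_2}f_{n_3}$. Expanding $\prod_i(g_{n_i}+r_{n_i})$ and using Lemma \ref{all}, we get
\[
|f_{n_1}f_{n_2}f_{n_3}-g_n|(t)\le Cw_n|t|\big(e^{-nt^2/10}+|r_{n_1}(t)r_{n_2}(t)|\big).
\]
We apply Esseen's inequality (A2) with $T=\theta/w_n$, where $0<\theta\le1$. Together with \eqref{L2} and $K\le w_n$, it gives
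\[
\delta_n\le C_2\Big(\frac{w_n}{\theta\sqrt n}+\theta\max_i\delta_{n_i}\Big)
\]
for an absolute constant $C_2\ge1$. Take $\theta=1/(5C_2)$. We have $w_{n_i}/\sqrt{n_i}\le\sqrt5\,w_n/\sqrt n$ and $\sqrt5/5<1/2$. Induction on $n$ now shows that
\begin{equation}\label{BEY}
\delta_n\le10C_2^2\,w_n/\sqrt n=10C_2^2\,\lambda(1/\sqrt n),
\end{equation}
the cases $n\le2$ being trivial because $w_n\ge1/4$.

Finally, $|\eta-\xi(\omega_0)|\le5D$ and $\E\eta^2\le1$. Distinguishing the cases $|\eta|\le10D$ and $|\eta|>10D$, we get
\[
\lambda(1/\sqrt n)\le8\int_G\xi^2\min(1,|\xi|/\sqrt n)\,d\mu+26D/\sqrt n .
\]
Replacing $Y_n$ by $X_n$ adds at most $5D/\sqrt n$ to $\delta_n$. This proves \eqref{BEbound}.
\end{proof}

\section{Haar coefficients and the proof of the strong approximation theorem}\label{s:KMT}

We drop the normalization $\sigma=1$. The main work concerns bounded increments.

\begin{proposition}\label{bounded}
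Suppose that $D\le T$ and that $|\xi|\le T$ holds $\mu$-almost everywhere. For $n=2^N$ there is a coupling of $(X_k)_{k\le n}$ with a standard Brownian motion $W$ such that
\[
\bP\Big(\max_{k\le n}|X_k-\sigma W(k)|>CTN^8\Big)\le C/n .
\]
\end{proposition}

For the proof we may assume that $T=1$, that $\sigma>0$, and that $N$ exceeds a large absolute constant. Then $|Y_1|\le6$ and $\sigma^2\le u_0^2+K^2<300$. Since $\E Y_1^2\le\sigma^2$, the bound \eqref{BEY} gives, after rescaling,
\begin{equation}\label{BEb}
\sup_x\big|\bP(X_m\le x)-\Phi(x/(\sigma\sqrt m))\big|\le C/(\sigma\sqrt m).
\end{equation}
We also have the tail bound
\begin{equation}\label{tail}
\bP\big(|X_m|>s(1+\sigma\sqrt m)\big)\le Ce^{-cs}\qquad(s\ge0).
\end{equation}
Indeed, for $x=2\sigma\sqrt m+5$, Doob's inequality for $(Y_k)$ gives $\bP(\max_{k\le m}|X_k|>x)\le1/4$. Restarting the walk at each successive exit from $[-x,x]$, we obtain $\bP(|X_m|>r(x+3))\le4^{-r}$ for all integers $r\ge1$.

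For $I=[a,c)$ we write $X(I)=X(a,c)$. Let $\cI$ consist of the dyadic subintervals of $[0,n)$ of length at least $2$, together with an extra copy $*$ of $[0,n)$. If $I\ne*$ has halves $I_-$ and $I_+$, we put
\[
h_I=\one_{I_-}-\one_{I_+},\qquad H_I=X(I_-)-X(I_+).
\]
We also put $h_*=1$ and $H_*=X_n$. The $h_I$ form an orthogonal basis of $\R^n$, and $h_I$ has squared norm $|I|$.

Let $Z=(Z_I)_{I\in\cI}$ be a standard Gaussian vector independent of the walk. For $\tau\ge\tau_0:=300N^5$ define the vector $V(\tau)$ by
\[
V_I(\tau)=a_IH_I+\sqrt{\min(\tau,\sigma^2|I|)}\;Z_I,\qquad a_I=a_I(\tau)=\sqrt{\Big(1-\frac{\tau}{\sigma^2|I|}\Big)^+}.
\]
We call $I$ \emph{active} at time $\tau$ if $\tau<\sigma^2|I|$. At time $\tau_1:=\max(\tau_0,\sigma^2n)$ no index is active, so the $V_I(\tau_1)$ are independent centered Gaussian variables of variance $\sigma^2|I|$.

\begin{lemma}\label{speed}
If $I$ is active at time $\tau\ge\tau_0$, then
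\[
\E\Big(\big|\E[V_I'(\tau)\mid V(\tau)]\big|-\frac{CN^6}{a_I\tau}\Big)^+\le\frac{CN^5}{n^4a_I\tau}.
\]
\end{lemma}

\begin{proof}
\emph{Reduction to one block.} Let $m\ge1$ be the largest power of $2$ with $v:=\sigma^2m\le\tau/N^5$. Then $N^5v\le\tau<2N^5v$ and $1\le v\le300n$. By a \emph{block} we mean a dyadic interval $B$ of length $m$. For active $J$, the function $h_J$ takes a constant value $h_J(B)$ on each block. Let $e_B\in\R^{\cI}$ have coordinates $a_Jh_J(B)$ for active $J$ and $0$ otherwise, and put
\[
\Xi_B=X(B)-v\langle e_B,Z\rangle/\sqrt\tau .
\]
Orthogonality of the $h_J$ gives $\sum_Bh_I(B)\,v\langle e_B,Z\rangle=a_I\sigma^2|I|Z_I$. Moreover, $H_I$ differs from $\sum_Bh_I(B)X(B)$ by at most $|I|/m$. Hence
\[
V_I'(\tau)=-\frac{H_I-a_I\sigma^2|I|Z_I/\sqrt\tau}{2a_I\sigma^2|I|}
=-\frac1{2a_Iv}\Big(\frac m{|I|}\sum_{B\subset I}h_I(B)\Xi_B+O(1)\Big).
\]
Fix a block $B$, and let $\cG$ be generated by $V(\tau)$ and the increments outside $B$. By Jensen's inequality it suffices to prove that
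\begin{equation}\label{block}
\E\big(|\E[\Xi_B\mid\cG]|-CN\big)^+\le Cn^{-4}.
\end{equation}

\emph{The conditional law.} Write $X=X(B)$ and $e=e_B$. Only the active coordinates $J\supset B$ of $V(\tau)$ depend on the increments in $B$. There are at most $N+1$ of them, and we restrict all vectors to these coordinates. Cutting at the two endpoints of $B$, we can write $V(\tau)=y_0+y$, where $y_0$ depends only on the increments outside $B$, and
\[
y=Xe+r+\sqrt\tau Z,\qquad|r|_\infty\le2 .
\]
Here $r$ is a function of the increments, and $y$ is $\cG$-measurable. By Bayes' formula, the conditional law of the increments in $B$ given $\cG$ has a density with respect to $\mu^{\otimes m}$ which is proportional to $\exp(-|y-Xe-r|^2/(2\tau))$. It is thus proportional to $g(X)\exp(\rho)$, where
\begin{gather*}
g(x)=\exp(\alpha x-\beta x^2/2),\qquad\alpha=\langle y,e\rangle/\tau,\qquad\beta=|e|^2/\tau,\\
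\rho=\langle y-Xe-r/2,\,r\rangle/\tau .
\end{gather*}
Eliminating $Z$ gives $\Xi_B=X-v(\alpha-\beta X)+v\langle e,r\rangle/\tau$, and the last term is bounded by $C$. With $k(x)=xg(x)-vg'(x)$ we obtain
\begin{equation}\label{Bayes}
\E[\Xi_B\mid\cG]=\frac{\E_B[k(X)\exp\rho]}{\E_B[g(X)\exp\rho]}+O(1).
\end{equation}
Here $\E_B$ integrates the increments in $B$ against $\mu^{\otimes m}$, while $y$ and the other increments are kept fixed.

\emph{The estimate.} By \eqref{tail} and the Gaussian tail bound, the event $|y|_\infty\le10\sqrt{\tau N}$ fails with probability at most $Cn^{-10}$. Since $\|\Xi_B\|_2\le C\sqrt n$, its complement contributes at most $Cn^{-4}$ to \eqref{block}. On the event itself we have, with $S=|X|/\sqrt v$,
\[
|\alpha|\le\frac C{N\sqrt v},\qquad0\le\beta\le\frac C{N^4v},\qquad|\rho|\le\frac{C(1+S)}{N\sqrt v}.
\]
Consequently, for $s=|x|/\sqrt v$,
\[
|k(x)|\le C\sqrt v\,(1+s)\exp(Cs/N),\qquad|k'(x)|\le C\exp(Cs/N).
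\]
By \eqref{tail}, $\E_B\exp(cS)\le C$. As $N$ is large, it follows that the denominator in \eqref{Bayes} is at least $c$, and that the numerator differs from $\E_Bk(X)$ by at most $C$.

Integration by parts shows that $k$ has mean zero under the centered Gaussian law of variance $v$. Hence, by \eqref{BEb} and \eqref{tail},
\begin{align*}
|\E_Bk(X)|&\le\int_\R|k'(x)|\,\big|\bP(X_m\le x)-\Phi(x/\sqrt v)\big|\,dx\\
&\le C\int_0^\infty\exp(Cs/N)\min\big(1,\sqrt v\exp(-cs)\big)\,ds\le CN .
\end{align*}
In the last step we split the integral at a large multiple of $N$ and used $\log v\le CN$. This proves \eqref{block}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bounded}]
The paths of $V$ on $[\tau_0,\tau_1]$ are absolutely continuous. Their derivatives have at worst inverse square root singularities, so $\E\int|V'|^{3/2}d\tau<\infty$. Let $\widetilde V$ be the process given by the superposition principle (A4). It has the same marginals as $V$ and moves with the conditional velocity estimated in Lemma \ref{speed}. Inactive coordinates do not move. If $I$ is active at time $\tau_0$, then $\int_{\tau_0}^{\sigma^2|I|}d\tau/(a_I\tau)\le CN$. Therefore
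\[
\E\big(|\widetilde V_I(\tau_1)-\widetilde V_I(\tau_0)|-CN^7\big)^+\le CN^6n^{-4}\qquad(I\in\cI).
\]
By (A5) we may assume that $\widetilde V(\tau_0)=V(\tau_0)$. Moreover,
\[
|V_I(\tau_0)-H_I|\le\min\Big(1,\frac{\tau_0}{\sigma^2|I|}\Big)|H_I|+\sqrt{\tau_0}\,|Z_I| .
\]
By \eqref{tail} this is at most $CN\sqrt{\tau_0}$ outside an event of probability $Cn^{-2}$. A union bound now shows that, with probability at least $1-C/n$,
\begin{equation}\label{close}
\max_I|\widetilde V_I(\tau_1)-H_I|\le CN^7 .
\end{equation}

For $y\in\R^{\cI}$ and an interval $J$, put $L_y(J)=\sum_{i\in J}\sum_Iy_Ih_I(i)/|I|$. For $y=\widetilde V(\tau_1)$, the process $k\mapsto L_y([0,k))$ is a Gaussian random walk with step variance $\sigma^2$. We may therefore write it as $\sigma W(k)$. At most $N+1$ coordinates of $y$ contribute to $L_y([0,k))$, each with a coefficient of modulus at most $1$. So \eqref{close} implies $|L_H([0,k))-\sigma W(k)|\le CN^8$ for all $k\le n$.

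Finally, $L_H([0,n))=X_n$ and $L_H(I_\mp)=(L_H(I)\pm H_I)/2$, while $X(I_\mp)$ lies within $D/2$ of $(X(I)\pm H_I)/2$. By downward induction, $|L_H(J)-X(J)|\le D$ for every dyadic interval $J$. Since $[0,k)$ is a union of at most $N$ dyadic intervals, $|L_H([0,k))-X_k|\le2ND$. This completes the proof.
\end{proof}

It remains to deal with the large increments. They are so rare that the defects they create are negligible.

\begin{proof}[Proof of Theorem \ref{KMT}]
In this proof constants may depend on $\phi$, $\mu$ and $p$. Assume first that $\phi\in L^p(\mu)$. For large $n=2^N$ put
\[
T=n^{1/p-1/(2p^2)},\qquad q=\mu(|\xi|>T),
\]
so that $nq\le Cn^{1/(2p)}$. Let $\mu'$ be $\mu$ conditioned on $|\xi|\le T$. Take independent variables $\omega_i'$ of law $\mu'$ and $\omega_i''$ of law $\mu$, and let $\chi_i$ be the indicator of $|\xi(\omega_i'')|>T$. We realize the walk by taking $\omega_i=\omega_i''$ if $\chi_i=1$, and $\omega_i=\omega_i'$ otherwise.

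Let $\ell'$, $\sigma'$ and $X_k'$ be the objects attached to $(\omega_i')$. Then $|\ell'-\ell|\le C$, because $\ell'$ lies within $D$ of $\int\phi\,d\mu'$. Split $\chi_i\xi(\omega_i'')=\zeta_i+\zeta_i'$, where $\zeta_i$ is the part on $|\xi(\omega_i'')|\le n^{1/p}$. Let $S_k$ and $S_k'$ be the centered partial sums of $(\zeta_i)$ and $(\zeta_i')$.

Replacing one factor $\omega_i'$ by $\omega_i''$ changes the value of $\phi$ by $\xi(\omega_i'')-\xi(\omega_i')$, up to an error of at most $4D$. Hence there is a number $\gamma$ such that, for all $k\le n$,
\[
|X_k-X_k'-S_k-S_k'-k\gamma|\le R:=\sum_{0\le i<n}\chi_i\big(|\xi(\omega_i')|+4D\big).
\]
By independence, $\|R\|_2\le C(1+nq)$. Taking expectations at $k=n$ gives $n|\gamma|\le2D+\E R$. By Doob's inequality for $S'$,
\begin{equation}\label{bN}
\Big\|\max_{k\le n}|X_k-X_k'-S_k|\Big\|_2\le Cb_N,\qquad b_N:=1+nq+\sqrt n\,\|\zeta_0'\|_2 .
\end{equation}
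Put $s^2=\Var\zeta_0$ and $\widetilde\sigma^2=\sigma'^2+s^2$. The processes $X'$ and $S$ are independent. So \eqref{bN} and \eqref{var}, applied to both $\mu$ and $\mu'$, give
\begin{equation}\label{sigmas}
\sqrt n\,|\sigma-\widetilde\sigma|\le Cb_N .
\end{equation}

We couple $X'$ with $\sigma'W'$ by Proposition \ref{bounded}, applied with the bound $2T$. The error is at most $CTN^8=o(n^{1/p})$ outside an event of probability $C/n$. Independently, we couple $S$ with $sW''$ by Sakhanenko's theorem (A3), so that
\[
\E\max_{k\le n}|S_k-sW''(k)|^{p+1}\le Cn\,\E|\zeta_0|^{p+1}.
\]
Then $\sigma'W'+sW''=\widetilde\sigma W$ for a standard Brownian motion $W$. By \eqref{sigmas}, replacing $\widetilde\sigma W$ by $\sigma W$ on $[0,n]$ creates a maximal error of $L^2$-norm at most $Cb_N$. Summing geometric series under the integral sign, we find
\[
\sum_N\frac{b_N^2}{n^{2/p}}+\sum_N\frac{n\,\E|\zeta_0|^{p+1}}{n^{(p+1)/p}}\le C+C\int_G|\xi|^p\,d\mu<\infty .
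\]
By Markov's inequality, $M_N:=\max_{k\le n}|X_k-\sigma W(k)|$ therefore satisfies
\[
\sum_N\bP(M_N>\theta\,2^{N/p})<\infty\qquad\text{for every }\theta>0 .
\]

In case (ii) we take instead $T=C_3N$, with $C_3$ so large that $q\le n^{-3}$. We put $\zeta_i=0$ and $\zeta_i'=\chi_i\xi(\omega_i'')$. Then $b_N\le C$ by the Cauchy--Schwarz inequality, and the same argument gives $\sum_N\bP(M_N>CN^9)<\infty$.

Using (A5), we apply these couplings independently to the increments in the intervals $[2^N,2^{N+1})$, and we concatenate the Brownian motions. On an initial segment we use an arbitrary coupling. For $2^N\le k\le2^{N+1}$ the total error is at most a random constant plus $\sum_{i\le N}(M_i+D)$. By the Borel--Cantelli lemma this is almost surely $o(k^{1/p})$ in case (i) and $O((\log k)^{10})$ in case (ii).

Conversely, suppose that the approximation in (i) holds. Since $|X_{n+1}-X_n-\xi(\omega_n)|\le D$, we get $\xi(\omega_n)=o(n^{1/p})$ almost surely. The second Borel--Cantelli lemma gives $\sum_n\mu(|\xi|>n^{1/p})<\infty$, that is, $\phi\in L^p(\mu)$.
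\end{proof}

\appendix
\section{Quoted results from probability theory}

\noindent(A1) \emph{Stout's theorem} \cite{Sto}. If $(d_i)$ is a stationary ergodic sequence of martingale differences of variance $\sigma^2\in(0,\infty)$, then almost surely $\varlimsup_n(d_0+\dots+d_{n-1})/\sqrt{2n\log\log n}=\sigma$.

\medskip\noindent(A2) \emph{Esseen's inequality} \cite[XVI.3]{Fel}. If a centered distribution has distribution function $F$ and characteristic function $f$, then for all $n,T>0$,
\[
\sup_x|F(x)-\Phi(x/\sqrt n)|\le C\int_{-T}^T\frac{|f(t)-e^{-nt^2/2}|}{|t|}\,dt+\frac C{T\sqrt n}.
\]

\medskip\noindent(A3) \emph{Sakhanenko's theorem} \cite{Sak}. Let $r>2$, and let $S_k$ be the partial sums of independent centered variables $\zeta_1,\dots,\zeta_n\in L^r$. They can be coupled with a standard Brownian motion $W$ so that
\[
\E\max_{k\le n}|S_k-W(\Var S_k)|^r\le C_r\sum_i\E|\zeta_i|^r,
\]
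where $C_r$ depends only on $r$.

\medskip\noindent(A4) \emph{The superposition principle} \cite[Theorem 8.2.1]{AGS}. Let $V$ be an $\R^d$-valued process on a compact interval, with absolutely continuous paths and $\E\int|V'|^r\,d\tau<\infty$ for some $r>1$. Let $w$ be a Borel vector field with $w(\tau,V(\tau))=\E[V'(\tau)\mid V(\tau)]$ for almost every $\tau$. Then there is a process $\widetilde V$ with absolutely continuous paths such that $\widetilde V(\tau)$ has the law of $V(\tau)$ for every $\tau$, and $\widetilde V'(\tau)=w(\tau,\widetilde V(\tau))$ for almost every $\tau$. The theorem in \cite{AGS} is stated for narrowly continuous solutions of $\partial_\tau\nu_\tau+\operatorname{div}(w\nu_\tau)=0$ with $w\in L^r(d\nu_\tau\,d\tau)$. The laws $\nu_\tau$ of $V(\tau)$ form such a solution, by the chain rule and Jensen's inequality.

\medskip\noindent(A5) \emph{Transfer of couplings} \cite[Theorem 6.10]{Kal}. Let $(A',B')$ be a pair of random elements of Polish spaces, and let $A$ have the law of $A'$. After adjoining an independent uniform variable, one can find a measurable function $B$ of $A$ and this variable such that $(A,B)$ has the law of $(A',B')$.

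\end{document}
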